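\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{On the chromatic number of Kneser hypergraphs with intersection multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integers $1\le s<r$ and $sn\ge rk$, let $\chi$ be the least number of colors for the $k$-subsets of $\{1,\dots,n\}$ such that no $r$ sets of one color, repetitions allowed, cover every point at most $s$ times. The case $s=1$ was settled by Lov\'asz for $r=2$, and by Alon, Frankl and Lov\'asz for all $r$. For general $s$, a lower bound announced by Sarkaria in 1990 was proved in full by Azarpendar and Jafari. It matches the coloring of Erd\H os when $s$ divides $r-1$, but otherwise the two can differ by a constant factor. We show that in general neither is the right answer, and that $\chi$ is governed by the continued fraction of $s/r$. Let $\Phi$ be the maximum of $\left\lceil\frac{un-v(k-1)}{v-1}\right\rceil$ over all fractions $u/v\le s/r$ with $v\ge2$. For all values of the parameters we prove
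$$\Phi-1-O\!\left(r^{-0.475}\,sn/r\right)\le\chi\le\Phi .$$
If $r$ or $r+1$ is an odd prime, the error is at most $\left\lceil\frac{2(k-1)}{r-1}\right\rceil$. We also prove that $\chi=\Phi$ exactly when $s\le4$, when $r\le 11$, and for almost all $s$ when $r$ is large and $k\le(s/r-\varepsilon)n$. Equality in the remaining cases is left as a conjecture. The lower bound comes from a $\Z_p$-equivariant argument on rectangular arrays of sets, in which every row and every column is an edge.
\end{abstract}

\section{Introduction}

For integers $n\ge k\ge 1$, $r\ge2$ and a sequence $S=(s_1,\dots,s_n)$ of integers $0\le s_x<r$, the hypergraph $\KG^r_S(n,k)$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as its vertices. A multiset of $r$ vertices is an edge if each $x\in[n]$ lies in at most $s_x$ of its members, counted with multiplicity. A coloring of the vertices is proper if no edge is monochromatic. This definition is due to Ziegler \cite{Z}. The main case is $s_1=\dots=s_n=s$, which is the hypergraph of Sarkaria \cite{S} with $(s+1)$-wise empty intersections. We denote its chromatic number by $\chi(n,k;r,s)$, or just $\chi$, and we always assume that $1\le s<r$ and $sn\ge rk$.

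For $s=1$, the value of $\chi$ was conjectured by Kneser \cite{K} and Erd\H os \cite{E}, and established by Lov\'asz \cite{L} and by Alon, Frankl and Lov\'asz \cite{AFL}. For general $s$, Sarkaria \cite{S} announced the lower bound
\begin{equation}\label{low}
\chi(n,k;r,s)\ge\left\lceil\frac{sn-r(k-1)}{r-1}\right\rceil .
\end{equation}
His reduction to the case of prime $r$ had a gap, see \cite{LZ}. Aslam, Chen, Coldren, Frick and Setiabrata \cite{F} proved \eqref{low} when $s$ is not too close to $r$, and Azarpendar and Jafari \cite{AJ} proved it in all cases. In the other direction, the coloring of Erd\H os gives \cite[Lemma 3.1]{Z}
\begin{equation}\label{up}
\chi(n,k;r,s)\le1+\left\lceil\frac{sn-rk+1}{s\lfloor (r-1)/s\rfloor}\right\rceil .
\end{equation}
The two bounds agree when $s$ divides $r-1$, and the case where $s$ divides $r$ reduces to \cite{AFL}. Ziegler \cite[Section 7]{Z} pointed out that in general the bounds do not match. Their ratio can be arbitrarily close to $2$. To our knowledge, not even the asymptotic value of $\chi$ was known when $k$ is proportional to $n$.

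We define
\begin{equation}\label{phi}
\Phi=\max\left\{\left\lceil\frac{un-v(k-1)}{v-1}\right\rceil\ :\ u,v\in\Z,\ u\ge0,\ v\ge2,\ \frac uv\le\frac sr\right\}.
\end{equation}
We will see that it is enough to let $u/v$ run over those convergents of the continued fraction of $s/r$ that do not exceed $s/r$. Our main result is the following.

\begin{theorem}\label{main}
Let $p\ge r$ be an odd prime and put
$$E=\frac{2}{p-1}\left(k-1+\max\{0,\,p-r-1\}\,\frac{sn}{r}\right).$$
Then $\Phi-\lceil E\rceil\le\chi(n,k;r,s)\le\Phi$.
\end{theorem}

\begin{corollary}\label{cor}
(a) If $r$ or $r+1$ is an odd prime, then for all $s,n,k$,
$$0\le\Phi-\chi\le\left\lceil\frac{2(k-1)}{r-1}\right\rceil.$$
(b) There is an absolute constant $C$ such that for all $r,s,n,k$,
$$0\le\Phi-\chi\le1+C\,r^{-0.475}\,\frac{sn}{r}.$$
In particular, for fixed $\varepsilon>0$ we have $\chi\ge(1-o(1))\Phi-1$ as $r\to\infty$, uniformly over all $s,n,k$ with $sn\ge(1+\varepsilon)rk$.
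\end{corollary}

For example, let $r=5t-2$ and $s=3t-1$ with $t\ge3$, and let $n=2k$. The relevant convergents are $1/2$, $3/5$ and $s/r$, and $\Phi=\lceil(k+5)/4\rceil$. As $t$ and $k$ tend to infinity, \eqref{low} gives $(\frac15+o(1))k$ and \eqref{up} gives $(\frac13+o(1))k$. The chromatic number is $(\frac14+o(1))k$.

In many cases there is no error at all. Write $s/r=s_0/r_0$ in lowest terms.

\begin{theorem}\label{exact}
The equality $\chi(n,k;r,s)=\Phi$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] $s\le4$ or $r\le11$.
\item[(b)] $\gcd(r,s)^3\ge r^2$.
\item[(c)] $(s_0-1)n\le r_0(k-1)$. In this case $\Phi=\left\lceil\frac{s_0n-r_0(k-1)}{r_0-1}\right\rceil$.
\item[(d)] $k\le(s/r-\varepsilon)n$, where $0<\varepsilon<1$, and $s$ lies outside an exceptional set of $O_\varepsilon(r^{3/4})$ values that depends only on $r$ and $\varepsilon$.
\end{enumerate}
\end{theorem}

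For instance, $\chi(n,k;5,3)=\max\{n-2k+2,\lceil(3n-5k+5)/4\rceil\}$. We conjecture that $\chi=\Phi$ always, but we do not prove this.

The lower bound in Theorem \ref{main} is a special case of the following result for arbitrary multiplicities.

\begin{theorem}\label{general}
Let $v\ge2$ be an integer, let $p\ge r$ be an odd prime and let $q=\min\{r,p-1\}$. Then
$$\chi(\KG^r_S(n,k))\ge\frac{q\sum_{x=1}^n\lfloor vs_x/r\rfloor-vp(k-1)}{(v-1)(p-1)}.$$
\end{theorem}

This does not follow from \eqref{low} by comparing hypergraphs. A family may contain $v$ sets that cover every point at most $u$ times, with $u/v<s/r$, and yet contain no $r$ sets that cover every point at most $s$ times. For example, take as points the ten triples in $[5]$, and let $A_i$ consist of the triples containing $i$. Every point lies in three of $A_1,\dots,A_5$. Any $13$ of these sets, chosen with repetition, cover some point at least $9$ times, although $3/5<8/13$.

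Our proof therefore uses no symmetry of order $v$. We consider $v\times p$ arrays of sets in which each row contains an edge, and each column becomes an edge once its entries are suitably repeated. The group $\Z_p$ permutes the columns. A color can fill neither a row nor a column, so it accounts for only $(v-1)(p-1)$ dimensions. The topological input is the degree of the chessboard complex, from the optimal colored Tverberg theorem of Blagojevi\'c, Matschke and Ziegler \cite{BMZ} and its proof by Vre\'cica and \v Zivaljevi\'c \cite{VZ}. That theorem was applied to Kneser hypergraphs in \cite{F}. Our test space is a tensor product, in the spirit of Sarkaria \cite{S2}.

The upper bound uses threshold colorings. Suppose that $[n]$ is partitioned into possibly empty sets $T_1,\dots,T_m$, and that $j_1,\dots,j_m$ are integers with
\begin{equation}\label{blocks}
\sum_{x\in T_c}s_x<rj_c\quad(1\le c\le m),\qquad\sum_{c=1}^m(j_c-1)\le k-1 .
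\end{equation}
By the second condition, every $k$-set $A$ satisfies $|A\cap T_c|\ge j_c$ for some $c$, and we color $A$ with the least such $c$. An edge of color $c$ would cover the points of $T_c$ at least $rj_c$ times in total, which the first condition forbids. So the coloring is proper. The coloring of Erd\H os is the case $(j_1,\dots,j_m)=(k,1,\dots,1)$. For $s=1$ nothing is gained from other choices, but in general there is a gain. For $(n,k,r,s)=(6,3,5,3)$, two triples with $j_1=j_2=2$ give a proper $2$-coloring, while \eqref{up} gives $3$.

\begin{remark}
The fractional version of the problem has an exact answer for all parameters: the least number of families with fractional matching number less than $r/s$ that cover all $k$-subsets of $[n]$ is $\Phi$. Indeed, the class of color $c$ constructed in Section \ref{s2} has fractional matching number at most $|T_c|/j_c<r/s$. Conversely, if $0<u/v\le s/r$, such a family has no $v$ members covering every point at most $u$ times, so \eqref{low} applies with $(v,u)$ in place of $(r,s)$. We recall that Bogdanov and Chelnokov obtained a bound of the shape \eqref{low} for a related problem on sums of nonnegative vectors. We do not use it.
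\end{remark}

\section{Proof of the upper bound in Theorem \ref{main}}\label{s2}

For a vector $(a,j)$ of nonnegative integers put $e(a,j)=rj-sa$. Call the vector \emph{high} if $e(a,j)>0$, and \emph{low} otherwise. We run the classical Stern--Brocot algorithm. Start with the high vector $b=(0,1)$ and the low vector $\ell=(1,0)$. At each step, the sum $b+\ell$ replaces $b$ if it is high, and replaces $\ell$ if it is low. If $b=(a,j)$ and $\ell=(v,u)$, then $vj-ua=1$ throughout.

Each replacement of $\ell$ increases $e(\ell)$ by $e(b)\ge1$, while $e(\ell)\le0$ at all times. Hence from some point on only $b$ is replaced. Since $e(b)$ stays positive, the final $\ell$ satisfies $e(\ell)=0$. It is primitive, so it equals $(r_0,s_0)$.

Let $b_0,b_1,b_2,\dots$ be the successive values of $b$, and put $\ell_t=b_{t+1}-b_t=(v_t,u_t)$. Then
\begin{equation}\label{form}
\mbox{the linear form }(a,j)\mapsto v_tj-u_ta\mbox{ equals $1$ at both $b_t$ and $b_{t+1}$.}
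\end{equation}
In particular $b_t,b_{t+1}$ is a basis of $\Z^2$. The slopes $j/a$ of the vectors $b_t$ decrease from $\infty$ and tend to $s/r$. We call the pairs $(u_t,v_t)$ with $v_t\ge2$ \emph{principal}. They are coprime pairs with $v_t\le r_0$, and $(s_0,r_0)$ is one of them. The fractions $u_t/v_t$ are the convergents of $s/r$ that do not exceed it, although our proofs do not need this description.

\begin{lemma}\label{sail}
Let $m\ge1$ be an integer such that
\begin{equation}\label{ineq}
un-v(k-1)\le m(v-1)
\end{equation}
for every principal pair $(u,v)$. Then $(n,k-1+m)$ is a sum of $m$ high vectors, and \eqref{ineq} holds for every pair $(u,v)$ that occurs in \eqref{phi}.
\end{lemma}

\begin{proof}
Put $J=k-1+m$, so that \eqref{ineq} reads $vJ-un\ge m$. If $v_t=1$, then $u_t=0$ because $u_t/v_t\le s/r<1$, and $J\ge m$ holds trivially. Thus $v_tJ-u_tn\ge m$ for all $t$.

The pair $(s_0,r_0)$ shows that $(n,J)$ is high. Therefore its slope lies between the slopes of $b_t$ and $b_{t+1}$ for some $t$. As these vectors form a basis of $\Z^2$, we have $(n,J)=\alpha b_t+\beta b_{t+1}$ with nonnegative integers $\alpha,\beta$. By \eqref{form},
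$$\alpha+\beta=v_tJ-u_tn\ge m .$$
So $(n,J)$ is a sum of at least $m$ high vectors. A sum of high vectors is high, so after merging some of them we have exactly $m$, say $(a_1,j_1),\dots,(a_m,j_m)$.

If $u/v\le s/r$, then $vj_c-ua_c$ is a positive integer for every $c$. Summing over $c$ gives $vJ-un\ge m$.
\end{proof}

The principal pair $(s_0,r_0)$ contributes a positive term to \eqref{phi}, since $sn\ge rk$. Hence the lemma shows that the maximum in \eqref{phi} is attained at a principal pair.

Now apply the lemma with $m=\Phi$, and partition $[n]$ into sets $T_c$ of sizes $a_c$. We have $sa_c<rj_c$ for every $c$, and $\sum_c(j_c-1)=k-1$. So \eqref{blocks} holds and $\chi\le\Phi$. \qed

\section{Proof of Theorem \ref{general} and of the lower bound in Theorem \ref{main}}

Let $p$ be an odd prime. The chessboard complex $\Delta$ has vertex set $[p-1]\times\Z_p$, and its faces are the sets in which no two vertices agree in either coordinate. We regard a face as a placement of some of $p-1$ distinct \emph{tokens} in $p$ \emph{columns}, with at most one token in each column. The group $\Z_p$ acts freely on $\Delta$ by shifting the columns, and diagonally on the $N$-fold join $\Delta^{*N}$. The following lemma is known, see \cite{BMZ} and \cite{VZ}. We include its short proof.

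\begin{lemma}\label{chess}
Let $N\ge1$. If there is a $\Z_p$-equivariant map from $\Delta^{*N}$ to a finite free $\Z_p$-complex $Y$, then $\dim Y\ge N(p-1)-1$.
\end{lemma}

\begin{proof}
Consider the chain
$$z=\sum_\pi\mathrm{sgn}(\pi)\,[(1,\pi_1),\dots,(p-1,\pi_{p-1})],$$
where $\pi=(\pi_1,\dots,\pi_p)$ runs over the orderings of $\Z_p$. It is a cycle, because the boundary terms that omit token $i$ cancel when $\pi_i$ and $\pi_p$ are exchanged. It is $\Z_p$-invariant, because a $p$-cycle is even. The projection to the second coordinate maps $\Delta$ to the boundary of the simplex on $\Z_p$, and sends $z$ to $\pm(p-1)!$ times the fundamental cycle.

Taking joins, we obtain an invariant cycle $z^{*N}$ of dimension $d=N(p-1)-1$, and an equivariant map from $\Delta^{*N}$ to a $d$-sphere $\Sigma$. Its degree on $z^{*N}$ is $\pm((p-1)!)^N$, which is not divisible by $p$.

Any two equivariant maps $\Delta^{*N}\to\Sigma$ have congruent degrees on $z^{*N}$ modulo $p$. Indeed, $\Sigma$ is $(d-1)$-connected, so after an equivariant homotopy the two maps agree on the $(d-1)$-skeleton. The difference of the degrees is then a sum of contributions of $d$-cells. These are constant on the orbits, since $\Z_p$ preserves $z^{*N}$ and the orientation of $\Sigma$, and every orbit has size $p$.

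If $\dim Y<d$, there is an equivariant map $Y\to\Sigma$, again by connectivity. The composite $\Delta^{*N}\to Y\to\Sigma$ has degree $0$, a contradiction.
\end{proof}

Fix $S,r,v,p,q$ as in Theorem \ref{general}, and put $u_x=\lfloor vs_x/r\rfloor$. Write $r=av+b$ with $0\le b<v$. Our arrays have \emph{rows} $0,\dots,v-1$. Row $i$ has \emph{weight} $\mu_i=a+1$ if $i<b$, and $\mu_i=a$ otherwise, so that $\sum_i\mu_i=r$. To each point $x\in[n]$ we give $u_x$ \emph{layers}, each consisting of $q$ tokens.

\begin{lemma}\label{tokens}
One can assign a row to each token of $x$ in such a way that the following hold.
\begin{enumerate}
\item[(i)] Each row is assigned to at most $s_x$ tokens of $x$.
\item[(ii)] If at most one token is chosen from each layer of $x$, then the weights of the rows of the chosen tokens sum to at most $s_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=u_x$ and assume $u\ge1$. Since $s_x$ is an integer and $ur/v\le s_x$, we have $\lceil ur/v\rceil\le s_x$. Number the tokens $j=0,\dots,uq-1$ so that token $j$ lies in layer $\lfloor j/q\rfloor$, and assign to it the row $\lfloor jv/(uq)\rfloor$.

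Each row is assigned to at most $\lceil uq/v\rceil\le\lceil ur/v\rceil$ tokens, which proves (i). If the row of token $j$ has weight $a+1$, then $j/q<ub/v$. So such tokens occur in at most $\lceil ub/v\rceil$ layers. The sum in (ii) is therefore at most $ua+\lceil ub/v\rceil=\lceil ur/v\rceil$.
\end{proof}

Let $W$ be the space of real $v\times p$ matrices whose row sums and column sums all vanish. Its dimension is $(v-1)(p-1)$. The group $\Z_p$ acts on $W$ by shifting the columns, and fixes no nonzero vector. Let $\rho$ be the orthogonal projection of the space of all $v\times p$ matrices onto $W$. It is equivariant, and its kernel consists of the matrices with entries of the form $\alpha_i+\gamma_h$.

\begin{lemma}\label{matrix}
Let $M$ be a nonnegative $v\times p$ matrix with a zero entry in every row and in every column. If $\rho(M)=0$, then $M=0$.
\end{lemma}

\begin{proof}
Write $M_{ih}=\alpha_i+\gamma_h$, normalized so that $\min_h\gamma_h=0$. The least entry of row $i$ is $\alpha_i$, so $\alpha_i=0$ for all $i$. Then column $h$ is constant and equal to $\gamma_h$, so $\gamma_h=0$ for all $h$.
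\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $\KG^r_S(n,k)$ is properly colored with colors $1,\dots,m$. Let $N=\sum_xu_x$ be the total number of layers. We may assume $N\ge1$. Assign rows to the tokens as in Lemma \ref{tokens}. Then add $p-1-q$ \emph{blank} tokens, which have no row, to every layer.

Let $X=\Delta^{*N}$, with one factor for each layer. A face $\sigma$ of $X$ places some of the tokens in columns, so that no column receives two tokens of the same layer. For a row $i$ and a column $h$, let $A_{ih}(\sigma)$ be the set of all $x\in[n]$ such that $\sigma$ places in column $h$ some token of $x$ whose row is $i$. For a color $c$, let $M_c(\sigma)$ be the $v\times p$ matrix whose $(i,h)$ entry is $1$ if $A_{ih}(\sigma)$ contains a $k$-set of color $c$, and $0$ otherwise. This matrix depends equivariantly on $\sigma$, and its entries do not decrease when $\sigma$ is enlarged.

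\medskip\noindent
\textbf{Step 1: every row and every column of $M_c(\sigma)$ contains a zero.}
Suppose that row $i$ consists of ones. Each token occupies at most one column. So by Lemma \ref{tokens}(i), each $x$ lies in at most $s_x$ of the sets $A_{ih}(\sigma)$, $h\in\Z_p$. As $p\ge r$, we may choose $k$-subsets of color $c$ from $r$ of these sets. They form a monochromatic edge, a contradiction.

Suppose next that column $h$ consists of ones. For each $i$ choose a $k$-set $F_i\subseteq A_{ih}(\sigma)$ of color $c$, and take it $\mu_i$ times. This gives $r$ sets. Column $h$ contains at most one token from each layer of $x$. So by Lemma \ref{tokens}(ii), the point $x$ is covered at most $s_x$ times. Again we have a monochromatic edge.

\medskip\noindent
\textbf{Step 2: the faces that carry a color.}
Let $Z$ be the subcomplex of $X$ formed by the faces $\sigma$ with $M_c(\sigma)=0$ for all $c$. In the barycentric subdivision of $X$, let $U$ be the subcomplex spanned by the barycenters of the faces that are not in $Z$. Define $\Psi:U\to W^m$ by sending the barycenter of $\sigma$ to
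$$\big(\rho(M_1(\sigma)),\dots,\rho(M_m(\sigma))\big)$$
and extending linearly on simplices. This map is equivariant, and we claim that it has no zero.

Let a point of $U$ have positive barycentric coordinates $t_0,\dots,t_l$ with respect to a chain $\sigma_0\subset\dots\subset\sigma_l$. Choose $c$ with $M_c(\sigma_l)\ne0$. By monotonicity, the nonnegative matrix $M=\sum_jt_jM_c(\sigma_j)$ has the same zero entries as $M_c(\sigma_l)$. Step 1 and Lemma \ref{matrix} give $\rho(M)\ne0$, which proves the claim.

After normalizing, we obtain an equivariant map from $U$ to the unit sphere $S(W^m)$. Since $p$ is prime, $\Z_p$ acts freely on this sphere.

\medskip\noindent
\textbf{Step 3: the faces that carry no color.}
Every $k$-set has a color, so $|A_{ih}(\sigma)|\le k-1$ for all $\sigma\in Z$ and all $i,h$. Define a simplicial map on $Z$ as follows. A token of $x$ with row $i$, placed in column $h$, is sent to the triple $(x,i,h)$. A blank token placed in a column is sent to itself. Let $Z'$ be the image complex. Every face of $Z'$ has at most
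$$vp(k-1)+N(p-1-q)$$
vertices. No face of $Z'$ contains a whole orbit of vertices, because $s_x<p$ and because a blank token occupies only one column. Hence $\Z_p$ acts freely on $Z'$.

\medskip\noindent
\textbf{Step 4: conclusion.}
Each chain of faces of $X$ splits into a part in $Z$ and a part outside $Z$. This embeds $X$ equivariantly in the join $Z*U$. Steps 2 and 3 now give an equivariant map from $X$ to the free $\Z_p$-complex $Z'*S(W^m)$. By Lemma \ref{chess},
$$N(p-1)\le vp(k-1)+N(p-1-q)+m(v-1)(p-1).$$
That is, $m(v-1)(p-1)\ge qN-vp(k-1)$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $(u,v)$ attain the maximum in \eqref{phi}. Then $\lfloor vs/r\rfloor\ge u$, so Theorem \ref{general} gives
$$\chi\ge\frac{qun-vp(k-1)}{(v-1)(p-1)}
=\frac{un-v(k-1)}{v-1}-\frac{v(k-1)+(p-1-q)un}{(v-1)(p-1)}.$$
The first term on the right is greater than $\Phi-1$. The second fraction is at most $E$, since $v/(v-1)\le2$, $u/(v-1)\le2s/r$ and $p-1-q=\max\{0,p-r-1\}$. Thus $\chi>\Phi-1-\lceil E\rceil$, and $\chi$ is an integer.
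\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), take $p=r$ or $p=r+1$. For (b), we use the theorem of Baker, Harman and Pintz \cite{BHP} that $[y-y^{0.525},y]$ contains a prime for all large $y$. It shows that the least odd prime $p\ge r$ satisfies $p-r=O(r^{0.525})$. Since $k\le sn/r$, we get $E=O(r^{-0.475}sn/r)$. For the last assertion, the pair $(u,v)=(s,r)$ in \eqref{phi} gives
$$\Phi\ge\frac{sn}r-k\ge\frac{\varepsilon}{1+\varepsilon}\cdot\frac{sn}{r}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{exact}}

In this section the lower bounds come from the theorem \eqref{low} of Azarpendar and Jafari, by repeating sets. Put $\theta=s/r$ and
$$f(u,v)=\frac{un-v(k-1)}{v-1}.$$

\begin{lemma}\label{repeat}
Let $u\ge0$, $v\ge2$ and $u/v\le\theta$. Then $\chi\ge f(u,v)$ under any one of the following conditions:
\begin{enumerate}
\item[(i)] $u=1$ or $u=v-1$;
\item[(ii)] $r\equiv0$ or $r\equiv1\pmod v$;
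\item[(iii)] $s\ge ur/v+v/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $un<vk$, then $f(u,v)\le1$ and there is nothing to prove. Assume $un\ge vk$, and write $r=av+b$ with $0\le b<v$. Suppose that $v$ sets cover every point at most $u$ times. Take $b$ of them $a+1$ times, and the others $a$ times. The resulting $r$ sets cover every point at most
$$ua+\min\{u,b\}=\frac{ur}{v}+\delta$$
times, where $\delta=\min\{u,b\}\,(v-\max\{u,b\})/v$.

We always have $\delta\le v/4$, and under (i) or (ii) we have $\delta<1$. So in each of the three cases the integer $ua+\min\{u,b\}$ is at most $s$. Hence a proper coloring for the parameters $(r,s)$ is also proper for $(v,u)$, and \eqref{low} gives the claim.
\end{proof}

By Section \ref{s2}, the equality $\chi=\Phi$ follows once we know that $\chi\ge f(u,v)$ for all principal pairs. The pair $(s_0,r_0)$ always satisfies condition (ii).

\medskip\noindent
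\textbf{Case (a).} Let $(u,v)=(u_t,v_t)$ be a principal pair other than $(s_0,r_0)$. The slope of $(r,s)$ lies strictly between the slopes of $\ell_t$ and $b_{t+1}$, and these two vectors form a basis of $\Z^2$. So $(r,s)$ is a combination of them with positive integer coefficients. It is therefore coordinatewise at least $\ell_t+b_{t+1}=2\ell_t+b_t$. Both coordinates of $b_t$ are positive, by \eqref{form} and $v\ge2$. Thus
$$r\ge2v+1,\qquad s\ge2u+1.$$
If $s\le4$, then $u=1$ and (i) applies. If $r\le11$, there are two possibilities. Either $v\le4$, and (i) applies because $u$ and $v$ are coprime, or $v=5$ and $r=11$, and (ii) applies.

\medskip\noindent
\textbf{Case (b).} Let $g=\gcd(r,s)$. The hypothesis says that $g\ge r_0^2$. A principal pair with $u/v<\theta$ satisfies
$$s-\frac{ur}{v}=\frac{g(s_0v-r_0u)}{v}\ge\frac gv\ge v,$$
because $v\le r_0$. So (iii) applies.

\medskip\noindent
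\textbf{Case (c).} Put $\lambda=f(s_0,r_0)>0$. The hypothesis says that $(r_0-1)\lambda\le n$. If $u/v<\theta$, then $u\le(vs_0-1)/r_0$, and so
$$un-v(k-1)\le\frac{v(r_0-1)\lambda-n}{r_0}\le(v-1)\lambda .$$
Hence $\Phi=\lceil\lambda\rceil$, and $\chi\ge\lambda$ by (ii).

\medskip\noindent
\textbf{Case (d).} Put $V=r^{1/4}$ and $D=\lceil2/\varepsilon\rceil$. Let $\|\cdot\|$ denote the distance to the nearest integer. Call $s$ exceptional if at least one of the following holds:
\begin{itemize}
\item $0\le s-ur/v<v/4$ for some integers $0\le u<v$ with $2\le v\le V$;
\item $\|2w\theta\|<4D/V$ for some integer $1\le w\le D$.
\end{itemize}
The first condition holds for $O(V^3)$ values of $s$, and the second for $O_\varepsilon(r/V)$ values. Both counts are $O_\varepsilon(r^{3/4})$.

Let $s$ be non-exceptional. By Dirichlet's approximation theorem there is $1\le w\le D$ with $\eta=\|2w\theta\|\le\varepsilon/2$, and we have $\eta\ge4D/V$. If the fractional part of $2w\theta$ is $\eta$, put $v^*=2w$. If it is $1-\eta$, put $v^*=2w\lfloor1/\eta\rfloor$. In both cases $2\le v^*\le2D/\eta\le V/2$, and $u^*=\lfloor v^*\theta\rfloor$ satisfies $v^*\theta-u^*\le\varepsilon/2$.

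Put $y=\theta-(k-1)/n$, so that $y>\varepsilon$ and
$$f(u,v)=n\cdot\frac{vy-(v\theta-u)}{v-1}.$$
For every pair in \eqref{phi} with $v>V$ we get
$$f(u,v)\le ny\left(1+\frac1{V-1}\right)\le ny\left(1+\frac1{2v^*-2}\right)\le f(u^*,v^*).$$
So the maximum in \eqref{phi} is attained at a pair with $v\le V$. Since $s$ is not exceptional, this pair satisfies (iii), and $\chi\ge\Phi$. \qed

\begin{remark}
For small $r$, the following bound complements Theorem \ref{main}. Principal pairs with $v\le4$ satisfy condition (i). For $v\ge5$, the bound \eqref{low} gives $f(u,v)\le\frac54(\theta n-k+1)\le\frac54\chi$. Hence $\Phi\le\lceil5\chi/4\rceil$ for all values of the parameters.
\end{remark}

\begin{remark}
It remains to decide whether $\chi=\Phi$ always. When $p=r$, the error in Theorem \ref{main} has a single source: each layer fills only $p-1$ of the $p$ columns. For non-constant $S$, it would be interesting to know whether the best coloring of the form \eqref{blocks} is always optimal. For $k=1$ it is, and the chromatic number is then a bin packing number.
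\end{remark}

\end{document}
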